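# Rare events of absolutely regular time series are asymptotically regenerative

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the extreme value analysis of time series, exceedances are routinely split into clusters, which are then treated as an iid sample. We justify this practice in total variation. Under absolute regularity, the whole record of rare events, including their times, is close to a regenerative process with iid clusters and geometric gaps. The bound is explicit, neither of its two terms can be omitted, and no regular variation, anticlustering or Markov assumption is needed. For geometrically mixing series it allows up to $n/\log^2 n$ exceedances among $n$ observations, whereas the usual couplings stop at $o(\sqrt n)$. It follows that the observed clusters can be replaced with a Poisson number of iid clusters, and that they are asymptotically sufficient. For the sliding blocks statistics of Drees and Neblung (2021) we obtain necessary and sufficient conditions for convergence, and for three estimators of the extremal index a Berry–Esseen bound.

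*Keywords:* absolute regularity, asymptotic equivalence, declustering, extremal index, regenerative process, sliding blocks, total variation.

## 1 Introduction

Large values of a stationary time series $(\xi_t)_{t\in\mathbb Z}$ tend to come in clusters. In the peaks over threshold approach one retains $X_t:=\xi_t1_{\{\|\xi_t\|>u\}}$, or more generally a variable that records a neighborhood of each exceedance and vanishes otherwise. The probability $v:=P\{X_0\neq0\}$ is small, while the expected number $nv$ of exceedances in the sample is large. It is standard to cut the record $X_1,\dots,X_n$ wherever $r$ consecutive zeros occur, and to analyze the resulting clusters as if they were iid; see Davison and Smith (1990) and Ferro and Segers (2003).

The asymptotic theory has been developed for one class of statistics at a time. Drees and Rootzén (2010) treated empirical processes of disjoint blocks. Drees and Neblung (2021) covered sliding blocks and runs, and found that three estimators of the extremal index share one limit law. For regularly varying series, Cissokho and Kulik (2021, 2022) extended this coincidence to general cluster functionals, and Chen and Kulik (2023) expanded the difference between the two blocks statistics. The common limit is the one that a Poisson number of iid clusters would produce. This raises the question whether the data themselves can be distinguished from such a sample.

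The available approximations do not answer it. The point process limit of Hsing, Hüsler and Leadbetter (1988) concerns bounded $nv$. Total variation bounds for Poisson process approximation (Arratia, Goldstein and Gordon, 1989; Boutsikas, 2006) contain a term of order $nv^2$, and thus require $nv=o(\sqrt n)$. Better bounds are known in weaker metrics or for the total number of exceedances; see Barbour, Novak and Xia (2002) and Čekanavičius and Novak (2022). The coupling of Eberlein (1984) makes big blocks independent, but it discards the small blocks between them, and these are free of exceedances only in the same range $nv=o(\sqrt n)$. Exact regeneration has been used for Harris recurrent Markov chains (Rootzén, 1988; Bertail, Clémençon and Tressou, 2009), where it rests on an atom or a minorization of the transition kernel.

Our first aim is to show that mixing and rarity alone produce regeneration. After a moderately long run of zeros, the process forgets its past so accurately that the errors remain negligible when summed over all clusters in the sample. Hence $X_1,\dots,X_n$ is close in total variation to an explicit regenerative process.

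Our second aim is to draw the statistical consequences. The clusters can be replaced with an iid sample of Poisson size, simultaneously for all statistics, and nothing is lost by ignoring their positions. In particular, limit theory for sliding blocks reduces to limit theory for sums of independent variables.

The proof starts from an inclusion–exclusion identity with which Haiman (1999) approximated the distribution of the maximum of a 1-dependent sequence; see also Amărioarei (2012). We turn his scalar recursion into a contraction for the joint law of the entire past and future, arranged so that the mixing errors fall on disjoint events and do not accumulate.

Section 2 contains the main results, with their sharpness discussed in Subsection 2.1 and sliding blocks in Subsection 2.2. Section 3 deals with the extremal index. The underlying loss of memory property is stated in Appendix A, and all proofs are given in Appendix B.

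Throughout, $\|\cdot\|$ applied to a signed measure is its total variation norm, and $d_{TV}(U,V):=\frac12\|P^U-P^V\|$. We write $0^j$ for a word of $j$ zeros, $x^+:=\max(x,0)$, and $\Phi$ for the standard normal distribution function.

## 2 Regeneration of rare events

Let $(X_t)_{t\in\mathbb Z}$ take values in a standard Borel space $\mathbb S$ with a distinguished point $0$. Call a time interval *occupied* if $X_t\ne0$ for some $t$ in it. Denote by $p_j\le jv$ the probability that $\{1,\dots,j\}$ is occupied. With $X^-:=(X_t)_{t\le0}$ and $X^{>j}:=(X_{j+1},X_{j+2},\dots)$, the coefficients of absolute regularity are
$$\beta_l:=\tfrac12\big\|P^{(X^-,X^{>l})}-P^{X^-}\otimes P^{X^{>l}}\big\|.$$
If $X_t$ is a function of $\xi_t$, they are bounded by the coefficients of $(\xi_t)$. We assume:

**(A1)** $(X_t)_{t\in\mathbb Z}$ is stationary and ergodic, and $v>0$.

**(A2)** The integers $1\le l\le r\le n$ satisfy $p_r\le1/4$.

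Deleting all maximal runs of at least $r$ zeros leaves a sequence of finite words, the *clusters*. A cluster $c$ begins and ends with a nonzero value and keeps its interior zeros. Its length is denoted by $L(c)$. Table 1 lists the quantities that describe the clusters.

| symbol | meaning |
|---|---|
| $l$ | lag at which mixing is measured |
| $r$ | run length that separates clusters |
| $w$ | cluster rate $P\{X_{1-r}=\dots=X_0=0,\ X_1\neq0\}$ |
| $q$ | $w/(1-p_r)$, the probability that a cluster starts after $r$ zeros |
| $\pi$ | law of the cluster starting at time 1, given that one starts there |

*Table 1: Quantities used in Section 2.*

Let $C_i$ have law $\pi$, let $P\{T_i=j\}=q(1-q)^j$ for $j\ge0$, and let all these variables be independent. Define $X^*$ as the stationary version of the regenerative process
$$\cdots\;C_1\,0^{r+T_1}\,C_2\,0^{r+T_2}\,C_3\;\cdots .$$
It has the same $(r+1)$-dimensional marginal distributions as $X$. Put
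$$\Delta:=\frac nl\Big(\beta_l+(256\,p_l)^{r/(8l)}\Big).$$

**Theorem 2.1.** *Under (A1) and (A2),*
$$d_{TV}\big((X_1,\dots,X_n),(X_1^*,\dots,X_n^*)\big)\le80\,\Delta .$$

No observation is discarded, and the times of the events are retained. The theorem therefore applies to blocks, runs and interexceedance times alike. It also applies to block maxima, on the event that every block contains an exceedance.

Next we drop the times. Let $\mathcal C_n$ be the ordered list of clusters of the sample $X_1,\dots,X_n$, padded with zeros on both sides. Let $J$ be Poisson distributed with mean $nw$ and independent of $(C_i)$.

**Theorem 2.2.** *Suppose (A1) and (A2) hold.*

*(i) One has $d_{TV}\big(\mathcal C_n,(C_1,\dots,C_J)\big)\le110\,(p_r+\Delta)$.*

*(ii) There is a Markov kernel, depending only on $n$ and $r$, that transforms $(C_1,\dots,C_J)$ into a vector within total variation distance $110\,(p_r+\Delta)$ of $(X_1,\dots,X_n)$.*

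Part (i) is a time series counterpart of the classical Poisson approximation for the exceedances of an iid sample, whose error is at most $v$ (Falk, Hüsler and Reiss, 2011, Chapter 1). Any probability statement about a procedure applied to iid clusters holds for the time series up to the stated error. This includes goodness-of-fit tests for cluster maxima, resampling of clusters, and data-driven choices of a threshold above $u$.

Both parts together show that, over any family of processes, the Le Cam distance between observing $X_1,\dots,X_n$ and observing a Poisson process with intensity $nw\pi$ is at most $110\sup(p_r+\Delta)$. When this is small, the positions of the clusters carry almost no information.

Note that $\pi$ is the exact cluster law at the chosen threshold. Its distance from a limit law, that is, the bias, is a separate matter.

For an asymptotic statement, let the process depend on $n$ and satisfy (A1) for each $n$.

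**(MX)** There are $l_n\in\mathbb N$ such that $m_n:=n/l_n\to\infty$, $m_n\beta_{l_n}\to0$ and $p_{l_n}\to0$.

**(R)** $p_{l_n}\log m_n=o\big(\log(1/p_{l_n})\big)$.

**Corollary 2.3.** *Under (MX) and (R), the run length $r_n:=l_n\lceil32\log m_n/\log(1/p_{l_n})\rceil$ eventually satisfies (A2), and $p_{r_n}+\Delta\to0$.*

Condition (MX) is what the standard blocking assumptions, such as those of Drees and Neblung (2021), give when $l_n$ is the length of the big blocks. Condition (R) is additional, and we show below that it cannot be dropped. If $\beta_l$ decays geometrically, uniformly in $n$, both conditions hold whenever $nv=O(n/\log^2n)$. If $\beta_l=O(l^{-b})$, they hold with $l_n=\lceil n^{1/(1+b)}\log n\rceil$ whenever $nv=O(n^{b/(1+b)}/\log^2n)$.

### 2.1 Sharpness of the bounds

One might expect that, for an $l$-dependent process, any run length exceeding $l$ separates independent clusters. This is false, because conditioning on a run of zeros creates dependence.

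**Proposition 2.4.** *Let $X_t=B_t-B_{t-h}$ with iid Bernoulli$(\alpha)$ variables $B_t$, where $\alpha$, $h$ and $r\le n$ depend on $n$ and $r\alpha\to0$.*

*(i) Let $h=1$, so that $\beta_1=0$. If $n\alpha^{r+1}\to\infty$, the distances in Theorems 2.1 and 2.2(i) tend to 1.*

*(ii) Let $h=r+1$, $r=16l$ and $n\alpha\to\tau\in(0,1]$. Then $\limsup\Delta\le34\tau$, while both distances have lower limit at least $1-e^{-\tau}$.*

By (ii), the mixing term of $\Delta$ is attained up to a constant factor. By (i), the run length in Corollary 2.3 has the right order.

Moreover, suppose in (i) that $\alpha\to0$ so slowly that $\alpha\log n/\log(1/\alpha)$ stays bounded away from 0. Then (MX) holds with $l_n=1$ and (R) fails. Every run length with $p_r\to0$ satisfies $r\alpha\to0$, hence $n\alpha^{r+1}\to\infty$, and the approximation breaks down.

### 2.2 Sliding blocks statistics

Let $s\le r$. For measurable $g:\mathbb S^s\to\mathbb R$ with $g(0^s)=0$, define
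$$S_n(g):=\sum_{j=1}^{n-s+1}g(X_j,\dots,X_{j+s-1}),\qquad \hat g(c):=\sum_{j\in\mathbb Z}g(c_j,\dots,c_{j+s-1}),$$
where the cluster $c$ is padded with zeros. Put $S_n^*(g):=\sum_{i=1}^J\hat g(C_i)$. Both $s$ and $g$ may depend on $n$.

**Theorem 2.5.** *Under (A1) and (A2) there is a coupling such that, with probability at least $1-112(p_r+\Delta)$, one has $S_n(g)=S_n^*(g)$ for all $g$ simultaneously. If $p_r+\Delta\to0$, the following statements hold.*

*(i) For any class $\mathcal G$ and any constants $b_n(g)>0$ and $d_n(g)$, the process $\big((S_n(g)-d_n(g))/b_n(g)\big)_{g\in\mathcal G}$ converges weakly in $\ell^\infty(\mathcal G)$ if and only if its analog with $S_n^*$ does, and the limits agree.*

*(ii) Given $b_n>0$, there are $d_n$ such that $(S_n(g)-d_n)/b_n$ converges weakly to $\mathcal N(0,\sigma^2)$ if and only if*
$$nw\,\pi\{|\hat g|>\varepsilon b_n\}\to0\quad\text{for all }\varepsilon>0,\qquad\frac{nw}{b_n^2}\int_{\{|\hat g|\le b_n\}}\hat g^2\,d\pi\to\sigma^2 .$$

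Theorems 2.1, 2.3 and 2.4 of Drees and Neblung (2021) give sufficient conditions for Gaussian limits. They involve moment bounds, entropy conditions and a restriction of the block length relative to the normalization. Under (MX) and (R), none of these is needed to pass to independent summands. Non-Gaussian limits and degenerate cases requiring another normalization are covered as well.

## 3 Normal approximation for estimators of the extremal index

The approximation also yields rates of convergence. Let $(\xi_t)$ be real-valued, stationary and absolutely regular with coefficients $\beta^\xi_l$. The threshold $u$, the probability $v=P\{\xi_1>u\}$ and the block length $s\le n$ depend on $n$. With $M_{i,j}:=\max(\xi_i,\dots,\xi_j)$ and $I_j:=\{(j-1)s+1,\dots,js\}$, let
$$N_j:=\sum_{i\in I_j}1_{\{\xi_i>u\}},\qquad U_j^{\rm d}:=1_{\{N_j>0\}},$$
$$U_j^{\rm s}:=\frac1s\sum_{i\in I_j}1_{\{M_{i,i+s-1}>u\}},\qquad U_j^{\rm r}:=\sum_{i\in I_j}1_{\{\xi_i>u\ge M_{i+1,i+s-1}\}} .$$
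Let $U_j$ be one of these three variables and $m:=\lfloor n/s\rfloor$. Then
$$\hat\theta_n:=\sum_{j=1}^mU_j\Big/\sum_{j=1}^mN_j$$
(defined arbitrarily if the denominator vanishes) is the disjoint blocks, sliding blocks or runs estimator. It agrees with the version in Drees and Neblung (2021) unless there is an exceedance within distance $s$ of $n$. This event has probability $O(sv)$, so the theorem below holds for both versions. Define
$$\theta_n:=\frac{EU_1}{sv},\qquad V_j:=U_j-\theta_nN_j,\qquad\sigma_n^2:=\frac1{sv}\sum_{|j|\le2}E[V_0V_j].$$

**(E1)** $nv\to\infty$, $(n/s)\beta_s^\xi\to0$, and $sv\le(s/n)^\delta$ for some $\delta>0$.

**(E2)** $EN_1^3=O(sv)$ and $\liminf\sigma_n^2>0$.

**Theorem 3.1.** *Under (E1) and (E2), each of the three estimators satisfies*
$$\sup_{x\in\mathbb R}\Big|P\Big\{\sqrt{nv}\,\frac{\hat\theta_n-\theta_n}{\sigma_n}\le x\Big\}-\Phi(x)\Big|=O\Big(\frac1{\sqrt{nv}}+sv+\frac ns\beta^\xi_s\Big).$$

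The first term is the usual rate for $nv$ independent observations. If the assumptions of Theorem 3.1 of Drees and Neblung (2021) hold as well, then $\sigma_n^2$ converges to their common limit variance, by convergence of types.

Their theorem requires $s=o(\sqrt{nv})$, which is not needed here. The difference matters for the blocks estimators. For $\xi_t=\max(Z_t,Z_{t-1}/2)$ with iid standard Fréchet $Z_t$, one has $P\{M_{1,s}\le u\}=e^{-(s+1/2)/u}$. Hence, for $s\to\infty$ and $sv\to0$,
$$\theta_n-\frac23=\frac1{3s}-\frac29sv\,(1+o(1)).$$
Unless the two terms nearly cancel, the bias is negligible only if $s/\sqrt{nv}\to\infty$.

## Appendix A: Loss of memory after a run of zeros

For $j\ge0$ let $O_j:=\{X_1=\dots=X_j=0\}$, $z_j:=P(O_j)=1-p_j$ and $w_j:=P(\{X_0\ne0\}\cap O_j)=z_j-z_{j+1}$. The sequence $(w_j)$ is non-increasing, $w_r=w$, and $z_j\to0$ by (A1). Consequently
$$\sum_{i\ge j}w_i=z_j,\qquad jw_j\le p_j,\qquad q\le\frac{4p_r}{3r}\le\frac13. \tag{A.1}$$
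Define the subprobability measures
$$\Gamma_j:=P\big(\{X_0\neq0\}\cap O_j\cap\{(X^-,X^{>j})\in\cdot\}\big),\qquad Z_j:=P\big(O_j\cap\{X^{>j}\in\cdot\}\big).$$
Let $A_j$ be the first marginal of $\Gamma_j$; it has mass $w_j$.

The key result says that, when a cluster has just been completed, the future is nearly independent of the past, and its law is nearly the law given only that the last $r$ values vanish.

**Theorem A.1.** *Under (A1) and (A2), $\;\|\Gamma_r-A_r\otimes Z_r/z_r\|\le\omega:=40\Delta/n$.*

Let $G_j$ be the restriction of $Z_j$ to sequences whose first entry is nonzero. The next lemma shows that the waiting time for the next cluster is nearly geometric and nearly independent of what follows. It is a measure-valued form of the principle that a distribution close to its equilibrium distribution is close to geometric; cf. Peköz, Röllin and Ross (2013).

**Lemma A.2.** *Under (A1) and (A2), the numbers $\omega_i:=\|G_{r+i}-(1-q)^iG_r\|$, $i\ge0$, satisfy $\sup_i\omega_i\le\omega$ and $q\sum_i\omega_i\le\omega$.*

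## Appendix B: Proofs

We use repeatedly that restrictions, marginals and Markov kernels do not increase the total variation norm.

### B.1 Proofs of Appendix A

**Proof of Theorem A.1.** Write $p=p_l$ and $\beta=\beta_l$. The left-hand side is at most $2w_r\le2p/l$, which is at most $\omega$ if $p>1/256$ or $r\le8l$. So assume
$$a:=\sqrt p\le1/16,\qquad H:=\lfloor r/l\rfloor\ge8 .$$

*Step 1: a candidate for the law of the future.* A *window* is an interval of $l$ time points. For $b\ge0$, let $Q_b$ be the subprobability law of $X^{>bl}$ on the event that the $b$ consecutive windows making up $\{1,\dots,bl\}$ are all occupied. Let $\kappa_b$ be its mass. Then $(\kappa_b)$ is non-increasing, $\kappa_0=1$, $\kappa_1=p$ and $\kappa_b\le p\kappa_{b-2}+\beta$. By induction, $\kappa_b\le a^b+2\beta$.

Let $K$ be the minimum of $\lfloor H/2\rfloor$ and $\inf\{k\ge1:a^k\le\beta\}$. Then
$$\kappa_b\le3a^b\quad(0\le b<K),\qquad\kappa_K\le a^{\lfloor H/2\rfloor}+3\beta. \tag{B.1}$$
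The function $f(x):=\sum_{b<K}(-1)^b\kappa_bx^{-b}$ satisfies $f(1)\le1$ and $f(1/2)\ge1-3\sum_{b\ge1}8^{-b}>1/2$. Hence $f(\rho)=\rho$ for some $\rho\in[1/2,1]$. The signed measure
$$\nu:=\sum_{b<K}(-1)^b\rho^{-b}Q_b$$
has total mass $\rho$ and norm at most $3/2$. For integers $u\ge l$ put
$$D_u:=\|\Gamma_u-A_{u-l}\otimes\nu\| .$$
Taking first marginals, and using (A.1), we get
$$\|A_u-\rho A_{u-l}\|\le D_u,\qquad\sum_{u\ge l}D_u\le3. \tag{B.2}$$

*Step 2: inclusion–exclusion.* Fix $u\ge Kl$. Let $\chi_j$ indicate that the window $(u-jl,u-(j-1)l]$ is occupied. Repeated use of $1_{O_{u-(j-1)l}}=1_{O_{u-jl}}(1-\chi_j)$ gives
$$1_{O_u}=\sum_{b=0}^{K-1}(-1)^b1_{O_{u-(b+1)l}}\chi_1\cdots\chi_b+(-1)^K1_{O_{u-Kl}}\chi_1\cdots\chi_K. \tag{B.3}$$
The $b$th summand places no constraint on window $b+1$, so mixing can be applied across it. For $i\ge0$ define
$$\delta_i:=\big\|P\big(\{X_0\ne0\}\cap O_i\cap\{(X^-,X^{>i+l})\in\cdot\}\big)-A_i\otimes Q_0\big\| .$$
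Let $\eta_i$ be the probability that $\{X_0\neq0\}\cap O_i$ occurs and the $K$ windows following time $i$ are all occupied.

After a shift by $i$, the events $\{X_0\ne0\}\cap O_i$ say that the last nonzero value up to time 0 occurs at time $-i$. These events are disjoint and depend only on $X^-$. Therefore
$$\sum_{i\ge0}\delta_i\le2\beta,\qquad\sum_{i\ge0}\eta_i\le\kappa_K .$$
Identity (B.3) now yields
$$\Big\|\Gamma_u-\sum_{b<K}(-1)^bA_{u-(b+1)l}\otimes Q_b\Big\|\le\varepsilon_u:=\sum_{b<K}\delta_{u-(b+1)l}+\eta_{u-Kl}. \tag{B.4}$$
When $u$ runs through $l$ consecutive values, no $\delta_i$ appears twice. Thus the sum of $\varepsilon_u$ over these values is at most $\varepsilon:=2\beta+\kappa_K$. The sum over all $u\ge Kl$ is at most $K\varepsilon$.

*Step 3: contraction.* By telescoping,
$$A_{u-(b+1)l}-\rho^{-b}A_{u-l}=\sum_{j=1}^b\rho^{j-b-1}\big(\rho A_{u-(j+1)l}-A_{u-jl}\big).$$
Combining this with (B.4), (B.2) and (B.1), we obtain for $u\ge Kl$
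$$D_u\le\varepsilon_u+\sum_{j=1}^{K-1}c_jD_{u-jl},\qquad c_j:=\sum_{b=j}^{K-1}\kappa_b\rho^{j-b-1}\le7a^j .$$
With $\gamma:=8a\le1/2$, we have $\sum_jc_j\le1/2$ and $\sum_jc_j\gamma^{-j}\le1$. It follows that, for all $k\ge1$,
$$\sum_{kl\le u<(k+1)l}D_u\le3\gamma^{k-K}+2\varepsilon,\qquad\sum_{u\ge kl}D_u\le3\gamma^{k-K}+2K\varepsilon .$$
Indeed, both bounds hold for $k\le K$ by (B.2), and the recursion carries them to larger $k$ by induction.

Take $k=H-1$. Since $H-1-K\ge H/2-1\ge r/(4l)$, (B.1) shows that
$$3\gamma^{H-1-K}+2\varepsilon\le10\beta+5(64p)^{r/(8l)}\le\vartheta:=10\,l\Delta/n .$$
Hence there is $u\in[(H-1)l,Hl)$ with
$$D_u\le\vartheta/l,\qquad\sum_{j\ge u}D_j\le K\vartheta. \tag{B.5}$$

*Step 4: identifying the law of the future.* Decomposing according to the last nonzero value up to time 0 shows that $Z_u$ is the sum of the second marginals of $\Gamma_j$, $j\ge u$. By (A.1) and (B.5), $\|Z_u-z_{u-l}\nu\|\le K\vartheta$.

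Since $Kl\le u-l\le r$, (A.1) and (A2) give $w_{u-l}/z_{u-l}\le1/(Kl)$. With $\tilde A:=A_{u-l}/z_{u-l}$ we conclude that
$$\|\Gamma_u-\tilde A\otimes Z_u\|\le D_u+\frac{w_{u-l}}{z_{u-l}}K\vartheta\le\frac{2\vartheta}l .$$
Restrict to futures that begin with $r-u$ zeros, and delete these zeros. This maps $\Gamma_u$ to $\Gamma_r$ and $Z_u$ to $Z_r$, so $\|\Gamma_r-\tilde A\otimes Z_r\|\le2\vartheta/l$. Taking first marginals gives $\|A_r-z_r\tilde A\|\le2\vartheta/l$. By the triangle inequality, the norm in the theorem is at most $4\vartheta/l=\omega$. ∎

**Proof of Lemma A.2.** Take second marginals in Theorem A.1, and decompose according to the number $i$ of initial zeros of the future. After these zeros are deleted, the $i$th piece of $Z_r$ is $G_{r+i}$. By stationarity, the $i$th piece of the second marginal of $\Gamma_r$ is $G_{r+i}-G_{r+i+1}$. Since $A_r$ has mass $qz_r$,
$$\sum_{i\ge0}e_i\le\omega,\qquad e_i:=\|G_{r+i+1}-(1-q)G_{r+i}\| .$$
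Both claims follow from $\omega_i\le\sum_{j<i}(1-q)^{i-1-j}e_j$. ∎

### B.2 Proofs of Section 2

Call $t$ a *regeneration time* if $X_{t-r+1}=\dots=X_t=0$, and a *closing time* if in addition $X_{t-r}\ne0$. Each cluster $c$ generates a stretch of $L(c)+r-1$ consecutive times that are not regeneration times. The stretch begins with the cluster and is followed by a closing time. By stationarity,
$$P\{0\text{ is the $i$th time of such a stretch, with cluster in }dc\}=w\,\pi(dc),\quad1\le i\le L(c)+r-1. \tag{B.6}$$
With $Y_i:=L(C_i)+r-1$, this gives
$$t_j:=P\{\text{none of }0,\dots,j\text{ is a regeneration time}\}=wE(Y_1-j)^+ .$$
In particular $wEY_1=p_r$. Hence the word $C_10^{r+T_1}$ has mean length $EY_1+1/q=1/w$. So $X^*$ exists, has cluster rate $w$, and also satisfies (B.6).

An interval of $r+1$ times meets at most one cluster. Its law is therefore determined by $w\pi$, and is the same for $X$ and $X^*$.

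On the event defining $t_j$, the intervals of length $r$ ending at $0,2r,4r,\dots\le j$ are all occupied. Thus
$$t_j\le p_r^{\lfloor j/(2r)\rfloor+1}+2\beta_r. \tag{B.7}$$

**Proof of Theorem 2.1.** Let $W:=0^{T_1}C_10^r\,0^{T_2}C_20^r\cdots$ be independent of $X$. For $t\ge1$, let $X^{[t]}$ follow $X$ up to the first closing time $\ge t$ and then continue with $W$. Define $X^{[0]}$ likewise, using the first regeneration time $\ge0$.

On $\{1,\dots,n\}$, the process $X^{[n]}$ equals $X$. By (B.6) and the lack of memory of the geometric law, $X^{[0]}$ has the law of $X^*$ there. We compare consecutive processes.

Let $\mathcal K$ be the kernel that keeps a one-sided sequence up to and including the $r$ zeros after its first cluster, and then appends an independent copy of $W$. Let $\mu$ be the law of $0^{T_1}$ followed by an independent sequence with law $G_r/w$. Then $\mathcal K$ maps $\mu$ to the law of $W$. Moreover, $\|Z_r-z_r\mu\|=\sum_i\omega_i$, so Theorem A.1 and Lemma A.2 give
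$$\|\Gamma_r-A_r\otimes\mu\|\le2\omega .$$

Let $t\ge1$. If $t$ is not a closing time of $X$, then $X^{[t]}=X^{[t+1]}$. On the event that it is one, the values at $t-r+1,\dots,t$ vanish. The joint law of the values before and after these times is obtained by applying $\mathcal K$ to the future coordinate of $\Gamma_r$ in the case of $X^{[t+1]}$, and of $A_r\otimes\mu$ in the case of $X^{[t]}$. Hence $d_{TV}(X^{[t]},X^{[t+1]})\le\omega$.

Finally, $X^{[0]}=X^{[1]}$ unless 0 is a regeneration time. On that event, their futures have the laws obtained by applying $\mathcal K$ to $z_r\mu$ and to $Z_r$. The parts with a nonzero value in $\{1,\dots,n\}$ differ in norm by at most $\sum_{i<n}\omega_i\le n\omega$. The total masses agree, so the masses of the zero vector also differ by at most $n\omega$. This step thus contributes at most $n\omega$ to $d_{TV}$.

Altogether, the distance is at most $2n\omega=80\Delta$. ∎

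Let $\mathcal C_n^*$ be the list of clusters of $X_1^*,\dots,X_n^*$.

**Lemma B.1.** *With $\zeta:=4p_r+4\sqrt{p_r\,n\beta_r/r}$, one has $d_{TV}(\mathcal C_n^*,(C_1,\dots,C_J))\le13\zeta$.*

**Proof.** Put $\lambda:=nw$. Each list is empty with probability at least $1-p_r-\lambda$, so we may assume $\zeta<\min(1,\lambda)$.

After a regeneration time, $X^*$ is a concatenation of iid words. Each is a single $0$ with probability $1-q$, and a word $C\,0^r$ with probability $q$. Consider the event that $0$ and $n$ are regeneration times. On this event, the list $(c_1,\dots,c_k)$ has probability
$$z_r\binom mkq^k(1-q)^{m-k}\prod_{i\le k}\pi(dc_i),\qquad m=n-\sum_{i\le k}(L(c_i)+r-1), \tag{B.8}$$
which is read as 0 if $m<k$. This subprobability measure has density $z_rR$ with respect to the law of $(C_1,\dots,C_J)$, where $R:=\mathrm{Bin}(m,q)\{k\}/\mathrm{Poi}(\lambda)\{k\}$. The distance in question is therefore at most
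$$E(1-z_rR)^+\le p_r+E(1-R)^+ .$$

Let $m\ge1$ and $x:=mq$. For $k\le m$ we have $\sum_{i<k}\log(1-i/m)\ge\int_0^k\log(1-y/m)\,dy$. Using also $\log y\le y-1$, we obtain
$$\log\frac{\mathrm{Bin}(m,q)\{k\}}{\mathrm{Poi}(x)\{k\}}\ge x-k-(m-k)\log\frac{m-k}{m-x}\ge-\frac{(k-x)^2}{m-x},$$
$$\log\frac{\mathrm{Poi}(x)\{k\}}{\mathrm{Poi}(\lambda)\{k\}}\ge\frac{(k-x)(x-\lambda)}x .$$
Since $m-x=x(1-q)/q$, it follows that
$$(1-R)^+\le\frac{|k-x|\,|x-\lambda|}x+\frac q{1-q}\,\frac{(k-x)^2}x. \tag{B.9}$$
This also holds for $k>m$, because the last term then exceeds 1.

Now put $k=J$ and $x:=q\big(n-\sum_{i\le J}\min(Y_i,n)\big)$, which equals $mq$ whenever it is positive. From $wE\min(Y_1,n)=p_r-t_n$ we get
$$Ex=\lambda+qnt_n,\qquad \mathrm{Var}\,x=q^2\lambda E[\min(Y_1,n)^2].$$
Let $\bar t:=\sum_{j<n}t_j$. Then $wE[\min(Y_1,n)^2]\le2\bar t$ and $nt_n^2\le\bar t$, and (B.7) gives $\bar t\le3rp_r+2n\beta_r$. With (A.1),
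$$\frac{E(x-\lambda)^2}\lambda\le\frac{3q\bar t}{z_r}\le16p_r^2+11\,p_r\frac nr\beta_r\le\zeta^2 .$$
Consequently $P\{x<\lambda/2\}\le4\zeta^2/\lambda\le4\zeta$ and $E(J-x)^2\le4\lambda$. By (B.9) and the Cauchy–Schwarz inequality, the event $\{x\ge\lambda/2\}$ contributes at most $4\zeta+12q$ to $E(1-R)^+$. As $q\le\zeta/3$ and $p_r\le\zeta/4$, the claim follows. ∎

**Proof of Theorem 2.2.** Since $13\zeta\le78p_r+26\Delta$, part (i) follows from Theorem 2.1 and Lemma B.1.

For (ii), the kernel places the words $c_10^r,\dots,c_k0^r$ in the given order, uniformly at random, among $n-\sum_i(L(c_i)+r)$ further zeros. If this number is negative, it returns $0^n$.

All $\binom mk$ arrangements counted in (B.8) have the same probability. So the kernel, applied to $\mathcal C_n^*$, reproduces the law of $(X^*_1,\dots,X_n^*)$ on the event that $0$ and $n$ are regeneration times. This event has probability at least $1-2p_r$. The total error is thus at most $13\zeta+2p_r+80\Delta\le110(p_r+\Delta)$. ∎

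**Proof of Corollary 2.3.** Let $K_n:=r_n/l_n$. Eventually $K_n\le m_n$, and $p_{r_n}\le K_np_{l_n}\to0$ by (MX) and (R). Moreover, eventually $(256p_{l_n})^{K_n/8}\le p_{l_n}^{K_n/16}\le m_n^{-2}$. ∎

### B.3 Proofs of Subsections 2.1 and 2.2

**Proof of Proposition 2.4.** The sum $X_1+\dots+X_n$ telescopes, and it vanishes with probability at least $1-2h\alpha\to1$.

In $(C_1,\dots,C_J)$, the number of clusters equal to the one-letter word $1$ is Poisson distributed with mean $\lambda_1:=nw\pi\{1\}$. It is independent of the remaining clusters. Hence the sum of all letters vanishes with probability at most $\max_k\mathrm{Poi}(\lambda_1)\{k\}$.

In case (i), $\lambda_1=n(\alpha(1-\alpha))^{r+1}\to\infty$, so this maximum tends to 0.

In case (ii), the cluster $1$ occurs at time 0 if $B_0$ is the only nonzero variable among $B_{-2r-1},\dots,B_r$. Thus $\lambda_1\ge n\alpha(1-\alpha)^{3r+1}\to\tau$, and the maximum is at most $e^{-\tau}+o(1)$.

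Still in case (ii), setting $B_t=0$ for $t\le0$ in the definition of $X^{>l}$ changes it with probability at most $h\alpha$ and makes it independent of $X^-$. Hence $\beta_l\le2h\alpha\le34l\alpha$. As $p_l\le2l\alpha$, the second term of $\Delta$ is $O(nl\alpha^2)=o(1)$.

This proves the claims for Theorem 2.2(i). In both cases $\zeta\to0$, so Lemma B.1 transfers them to Theorem 2.1. ∎

**Proof of Theorem 2.5.** A block of length $s\le r$ meets at most one cluster. If the first and the last $s-1$ observations vanish, then $S_n(g)$ is the sum of $\hat g$ over $\mathcal C_n$, for all $g$. This event has probability at least $1-2p_r$. A maximal coupling in Theorem 2.2(i) gives the first assertion, and (i) follows.

The variable $S_n^*(g)$ is compound Poisson, and its Lévy measure is the image of $nw\pi$ under $\hat g$. Hence (ii) is the classical criterion for convergence of infinitely divisible laws to a normal law (Kallenberg, 2002, Theorem 15.14). ∎

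### B.4 Proofs of Section 3

**Proof of Theorem 3.1.** Put
$$\varepsilon:=sv,\qquad k:=m\varepsilon,\qquad\eta:=\beta_s^\xi+m^{-2},\qquad\varrho:=k^{-1/2}+\varepsilon+m\beta_s^\xi .$$
By (E1), $m\to\infty$, $\varepsilon\le m^{-\delta}$ and $\varrho\to0$. Also $\eta/\varepsilon=O(\varrho/k)$ and $k^{-1/2}\le\varrho$. Since $k=nv(1+O(1/m))$, we may replace $nv$ with $k$.

*Reduction to a Poisson process.* Apply Theorem 2.2 to $X_j:=(U_j,N_j)$ with sample size $m$, $l=2$ and a fixed $r\ge2+32/\delta$. For this sequence, $\beta_2\le\beta_s^\xi$, $p_r=O(\varepsilon)$ and $\Delta=O(m\eta)=O(\varrho)$.

Call a cluster *long* if its length exceeds $4r^2$, and let $F$ be the event that time 0 lies in a long cluster. On $F$, one of the intervals $[-2r^2,0]$ and $[0,2r^2]$ contains no regeneration time. By (B.7),
$$w\pi\{\text{long}\}\le P(F)\le2t_{2r^2}=O(\eta).$$
Let $\Lambda$ be the restriction of $w\pi$ to clusters that are not long. Let $\hat V(c)$ and $\hat N(c)$ be the sums of the $V_j$ and of the $N_j$ over a cluster $c$. Up to a total variation error $O(\varrho)$, the pair $(\sum_{j\le m}V_j,\sum_{j\le m}N_j)$ has the law of $(\Pi\hat V,\Pi\hat N)$. Here $\Pi$ is a Poisson process with intensity $m\Lambda$, and $\Pi f:=\int f\,d\Pi$.

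*Moments.* Since $\theta_n\le1$ and $0\le U_j\le1$, condition (E2) gives $E(|V_0|+N_0)^i=O(\varepsilon)$ for $i=1,2,3$. Cluster lengths are bounded under $\Lambda$, so
$$\Lambda(|\hat V|+\hat N)^i=O(\varepsilon),\qquad i=1,2,3 .$$
By stationarity, $\Lambda\hat V=E[V_01_{F^c}]$ and $\Lambda\hat N=E[N_01_{F^c}]$. As $EV_0=0$ and $EN_0=\varepsilon$, Hölder's inequality yields
$$|\Lambda\hat V|+|\Lambda\hat N-\varepsilon|=O(\varepsilon^{1/3}\eta^{2/3})=O(\varepsilon\varrho/\sqrt k).$$
Likewise, $\Lambda\hat V^2$ is the expectation of $V_01_{F^c}$ times the sum of the $V_j$ over the cluster containing 0. Nonzero values at distance at most 2 belong to the same cluster. Hence
$$|\Lambda\hat V^2-\varepsilon\sigma_n^2|\le\sum_{|j|\le2}E\big[|V_0V_j|1_F\big]+\sum_{2<|j|\le4r^2}E|V_0V_j|=O(\varepsilon^{2/3}\eta^{1/3}+\varepsilon^2)=O(\varepsilon\varrho).$$
For $|j|>2$ we used the inequality of Davydov (1968), which gives $\mathrm{Cov}(|V_0|,|V_j|)=O\big(\beta_2^{1/3}(E|V_0|^3)^{2/3}\big)$.

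*Normal approximation.* By Chebyshev's inequality, $P\{\Pi\hat N=0\}=O(1/k)$. The probability in the theorem therefore equals $P\{\Pi f_x\le0\}+O(\varrho)$, where
$$f_x:=\hat V-x\sigma_nk^{-1/2}\hat N .$$
Note that $\sigma_n$ is bounded away from 0 and $\infty$. Uniformly for $|x|\le c_0\sqrt k$, with a small constant $c_0>0$, the moment bounds give
$$m\Lambda f_x=-\sigma_n\sqrt k\,(x+O(\varrho)),\qquad m\Lambda f_x^2=k\sigma_n^2\big(1+O(\varrho+|x|/\sqrt k)\big),\qquad m\Lambda|f_x|^3=O(k).$$
The Berry–Esseen inequality for compound Poisson laws (Michel, 1993) bounds the Kolmogorov distance between the standardized $\Pi f$ and $\Phi$ by a constant times $m\Lambda|f|^3/(m\Lambda f^2)^{3/2}$. Thus
$$P\{\Pi f_x\le0\}=\Phi(b_xx)+O(\varrho),$$
where $b_x\in[1/2,2]$ and $b_x-1=O(\varrho+|x|/\sqrt k)$. Since
$$|\Phi(b_xx)-\Phi(x)|\le|b_x-1|\,|x|\,\Phi'(x/2)=O(\varrho),$$
the claim holds for $|x|\le c_0\sqrt k$. It extends to all $x$ by monotonicity, because $\Phi(-c_0\sqrt k)=O(\varrho)$. ∎
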